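# Proof of Topological Protection for Higher-order Bound States in the Continuum beyond Separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The corner state of the two-dimensional Su-Schrieffer-Heeger lattice is a higher-order topological bound state in the continuum, recently observed with ultracold atoms. Its stability is usually attributed to $C_{4v}$ and chiral symmetry. We prove that neither is needed: the product of chiral symmetry and one diagonal mirror suffices. The state remains an exact, exponentially localized zero mode under all perturbations that respect this product and lie below an explicit margin, including nonseparable disorder throughout the lattice. The margin is optimal within a factor of two, and we identify a maximal linear class of allowed perturbations. We also prove adiabatic preparation without rotation symmetry. Finally, we construct an integer corner index that needs no spectral gap and extends the protection beyond small perturbations. For lattices with several corner states, we show that $C_{4v}$ and chiral symmetry can fail to protect all of them.

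---

***Introduction.*** Higher-order topological insulators bind states to their corners [1]. A spectral gap normally keeps these states localized. The two-dimensional (2D) Su-Schrieffer-Heeger (SSH) lattice [2] has no gap at the energy of its corner state, which is therefore a bound state in the continuum (BIC) [3–5]. This BIC has been observed in waveguides [6] and, by Dong *et al.*, in a momentum lattice of ultracold atoms [7]. That experiment also prepared the state adiabatically and matched its appearance to a bulk winding number.

The ideal lattice is separable, which is already enough to produce a BIC [8]. Less is known without separability. Benalcazar and Cerjan argued, from representation theory and numerics, that $C_{4v}$ and chiral symmetry protect the state and are both required [5]. Reference [7] adopts this explanation, and Ref. [9] relates the state to a fractional corner charge. Exact solutions exist for disorder obeying a constraint on every super-plaquette [10], and for specially structured lattices with several BICs [11]. Index theorems and classifications for corner states assume a gap [12–14], including recent work on a single diagonal reflection [14]. To our knowledge, stability of the embedded state under general symmetric perturbations has not been proved.

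In this work we prove it, under a weaker symmetry than the one thought necessary. The symmetry reduces the corner problem to a half-plane problem, which becomes invertible at imaginary momentum along the edge. This invertibility replaces the missing gap.

Several ingredients have precedents. Products of chiral and spatial symmetries enforce zero modes [15], and symmetry on a subspace can protect boundary states [16]. Exponential weights are a standard tool [17], and factorized Fermi surfaces are known to permit embedded eigenvalues [18]. All our results are analytical and concern noninteracting particles. Proofs are in the Supplemental Material.

***Identifying the protecting symmetry.*** We work on the quadrant of sites $(m,n)$ with $m,n\ge1$, and set $\hbar=1$. The model of Ref. [7] is

$$
H_0=h\otimes1+1\otimes h,\qquad h=-\sum_{j\ge1}\big(t_1|2j\rangle\langle2j-1|+t_2|2j\rangle\langle2j+1|\big)+\mathrm{H.c.},\tag{1}
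$$

with $t_{1,2}=t(1\mp\lambda)>0$. For $\lambda>0$ its corner state is $\Phi=\varphi\otimes\varphi$, where $\varphi_{2j+1}=(-t_1/t_2)^j$ and $\varphi_{2j}=0$. It lies at the center of the band $[-2t_1,2t_1]$.

Let $\Gamma=(-1)^{m+n}$ be the chiral operator, and let $M$ exchange $m$ and $n$. Define

$$
S=\Gamma M,\qquad P=(1+S)/2 .
$$

We call a bounded Hermitian operator $V$ *admissible* if

$$
PVP=0.\tag{2}
$$

Every $V$ with $SVS=-V$ is admissible, as is $H_0$. Examples are:

- perturbations with $C_{4v}$ and chiral symmetry;
- random hoppings between the two sublattices that are symmetric under $M$;
- potentials with $v(m,n)=-v(n,m)$, which break both $\Gamma$ and $M$.

To measure localization, fix $q>1$ and put

$$
Q=q^{\lfloor\max(m,n)/2\rfloor},\qquad\|\psi\|_q=\|Q\psi\|,\qquad\|V\|_q=\|QVQ^{-1}\|.
$$

A state is *$q$-localized* if $\|\psi\|_q<\infty$. Its amplitude is then bounded by an envelope that falls by a factor $q$ per unit cell. Let $X_\pm$ be the spaces of $q$-localized states with $S=\pm1$. An admissible Hamiltonian $H$ with $\|H\|_q<\infty$ restricts to a map

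$$
T_H:X_+\to X_- .\tag{3}
$$

The mechanism is as follows. An $S$-odd state vanishes on the diagonal. Hence an $S$-even state solves $H\psi=0$ everywhere as soon as it does so for $m>n$. There is no matching condition on the diagonal, so an evanescent edge wave can be reflected across it without emitting bulk waves.

***Protecting the corner state.*** For $\lambda>0$ we always take $1<q<t_2/t_1$. For $\lambda\le0$ any $q>1$ is allowed. Define

$$
g_b=\frac{t_1t_2(q-1)^2}{q\,[2t_2+(1+q)t_1]},\qquad
g=\begin{cases}\min\{g_b,\;t_2-qt_1\},&\lambda>0,\\ g_b,&\lambda\le0.\end{cases}\tag{4}
$$

**Theorem 1.** *Let $H=H_0+V$, with $V$ admissible and $\|V\|_q<g$.*

*(a) For $\lambda\le0$, $H$ has no $q$-localized zero mode. For $\lambda>0$ it has exactly one, $\Psi$, up to a scalar. It can be scaled so that*

$$
\|\Psi-\Phi\|_q\le\frac{\|V\|_q}{g-\|V\|_q}\,\|\Phi\|_q .\tag{5}
$$

*(b) For $\lambda>0$, at least one such mode remains after adding any admissible finite-range term whose matrix elements tend to zero at infinity, whatever its strength.*

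*(c) For $\lambda>0$, the count in (a) fails for some admissible $V$ with $\|V\|_q\le2g$.*

The number of $q$-localized zero modes thus equals the winding number of the clean chain, even when $V$ destroys separability and translation invariance.

For example, let every bond have a real relative error of size at most $\delta$, symmetric under $M$ and otherwise arbitrary. Each site has at most two $t_2$ bonds, across which $Q$ is constant. It has at most two $t_1$ bonds, across which $Q$ changes by at most a factor $q$. Bounding row and column sums gives

$$
\|V\|_q\le2\delta(t_2+qt_1).\tag{6}
$$

At $\lambda=0.6$, a value considered in Ref. [7], the choice $q=3.4$ gives $g>0.136\,t_2$. The state survives every such error pattern with $\delta\le3.6\%$. It also survives every antisymmetric potential with $|v|\le0.136\,t_2$.

If the matrix elements of $V$ are absolutely summable, the absolutely continuous spectrum still contains $[-2t_1,2t_1]$, because trace-class perturbations preserve it [19]. The state is then a BIC in the strict sense. Embedding for periodic perturbations is covered by Theorem 4.

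The result also controls finite samples. Let $\Psi_\ell$ be $\Psi$ cut off to $m,n<2\ell$, and let a sample Hamiltonian $H'$ act as $H$ on states supported there. Then $H'\Psi_\ell=-H(\Psi-\Psi_\ell)$, so

$$
\|e^{-iH'\tau}\Psi_\ell-\Psi_\ell\|\le\tau\,\|H\|\,q^{-\ell}\|\Psi\|_q .
$$

The lifetime is at least exponential in $\ell$, with no symmetry required farther out.

Condition (2) cannot be relaxed, apart from an energy shift. We say that a zero mode of $H$ *continues* under $W$ if it is the $\ell^1$ limit, as $\epsilon\to0$, of eigenvectors of $H+\epsilon W$ at any energies. This includes every continuous branch with a uniform exponential bound.

**Theorem 2.** *Let $\lambda>0$, and let $W$ be bounded, Hermitian and of finite range. The state $\Psi$ continues under $W$ for every lattice in Theorem 1(a) if and only if $W-\mu$ is admissible for some real $\mu$.*

Admissible terms and constants therefore form a maximal linear class of finite-range protecting perturbations. Differently constrained families, such as that of Ref. [10], are not excluded.

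***Preparing the state without rotation symmetry.*** The protocol of Ref. [7] loads the corner site and ramps up the intracell bonds. Its success was attributed to $C_4$ symmetry. It also works with defects that break both $C_4$ and separability.

**Theorem 3.** *Let $\lambda>0$. Give finitely many bonds real, $M$-symmetric relative errors of size at most $\delta$, where $2\delta(t_2+qt_1)<g$. Multiply all $t_1$ bonds by $s=\tau/\tau_0$ for $0\le\tau\le\tau_0$. A particle starting at $(1,1)$ ends in the BIC with probability tending to one as $\tau_0\to\infty$.*

The proof shows that the BIC is the only normalizable zero mode for $s>0$. It also shows that the BIC is smooth down to $s=0$, where the central band collapses to zero energy. The gapless adiabatic argument of Ref. [20] then applies.

***Counting protected states with a corner index.*** When $T_H$ is Fredholm, define

$$
\mathcal I=\dim\ker T_H-\dim\operatorname{coker}T_H .\tag{7}
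$$

There are at least $\mathcal I$ independent $q$-localized zero modes. For periodic lattices, two conditions ensure that this index exists, with no smallness assumption.

Let $H^b$ be a Hermitian finite-range Hamiltonian on $\mathbb Z^2$, of period two in each direction, with $SH^bS=-H^b$. Let $H$ and $H^e$ be its restrictions to the quadrant and to the half-plane $n\ge1$. Write $\mathsf H(z,w)$ for its $4\times4$ Bloch matrix, where $z$ and $w$ are the Bloch factors. The symmetry forces

$$
\det\mathsf H(z,w)=(z-w)^2\Delta(z,w),
$$

with $\Delta$ a Laurent polynomial. The conditions are:

- **(B)** $\Delta(z,w)\ne0$ whenever $|z|=q^\theta$ and $|w|=q^{1-\theta}$ with $0\le\theta\le1$.
- **(E)** $q^{\lfloor m/2\rfloor}H^eq^{-\lfloor m/2\rfloor}$ has a bounded inverse.

**Theorem 4.** *Under (B) and (E), $T_H$ is Fredholm, and the bulk bands cover an interval around zero. The index is constant along every continuous path of pairs $(H^b,q)$ of bounded range on which (B) and (E) hold. Both hold for $H_0$, with $\mathcal I=1$ for $\lambda>0$ and $\mathcal I=0$ for $\lambda\le0$.*

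A corner BIC therefore persists under periodic deformations of any size until (B) or (E) fails. Condition (B) is automatic for $q$ near 1 if $\det\mathsf H=(z+z^{-1}-w-w^{-1})^2G$, with $G$ a Laurent polynomial that is nonzero at real momenta.

The index takes values beyond the $\mathbb Z_2$ Zak phase. For $\nu\ge1$, let $h_\nu$ couple site $2j$ to sites $2j+2\nu-3$ and $2j+2\nu-1$, with amplitudes $-t_1$ and $-t_2$. For $\lambda>0$ this chain has winding number $\nu$. The lattice $H_\nu=h_\nu\otimes1+1\otimes h_\nu$ has $\nu^2$ corner BICs.

**Theorem 5.** *Let $\lambda>0$.*

*(a) $H_\nu$ has $\mathcal I=\nu$. At least $\nu$ independent $q$-localized zero modes remain under every admissible perturbation with sufficiently small $\|V\|_q$.*

*(b) If the perturbation preserves $\Gamma$ and $M$ separately, all $\nu(\nu+1)/2$ mirror-symmetric corner states persist.*

*(c) For $\nu=2$ there is a real periodic perturbation, with $C_{4v}$ and chiral symmetry, under which the remaining antisymmetric corner state does not continue.*

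***Discussion.*** We have proved that the higher-order BIC of the 2D SSH lattice is protected by one mirror antisymmetry and an integer index. The combination of $C_{4v}$ and chiral symmetry is unnecessary for this state, and insufficient for embedded corner states in general.

The results have limits. The count concerns states with a prescribed decay rate, and more weakly localized zero modes may coexist with them. For disorder filling the quadrant, we make no claim about the nature of the surrounding spectrum. Theorem 3 gives no convergence rate, and interactions are not treated.

A direct test would add a bond defect near the corner, with and without its mirror image. The symmetric pair must leave an exact BIC at any strength. This needs control of individual bonds, which is natural in waveguide arrays and circuits and would extend the row and column control of Ref. [7].

---

## Supplemental Material

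We use three standard facts [19]. An operator that is invertible modulo compact operators is Fredholm. The index is unchanged by compact perturbations. The Fredholm property and the index are stable under perturbations of small norm.

### S1. A right inverse for the clean lattice

On the even-numbered sites, $h^2$ is the half-line Jacobi matrix with constant diagonal $t_1^2+t_2^2$ and constant off-diagonal $t_1t_2$. Off its kernel, $h$ thus has purely absolutely continuous spectrum, given by

$$
\varepsilon^2=t_1^2+t_2^2+2t_1t_2\cos p,\qquad p\in[0,\pi].\tag{S1}
$$

Solving $hu=0$ shows that the kernel is $\mathbb C\varphi$ for $\lambda>0$ and zero otherwise.

The spectral measures of $H_0$ on product vectors are convolutions of those of $h$. A convolution has atoms only if both factors do. Hence the $\ell^2$ kernel of $H_0$ is $\mathbb C\Phi$ for $\lambda>0$ and zero otherwise. Moreover, $\Phi\in X_+$ exactly when $qt_1<t_2$.

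**Lemma 1 (reflection).** *Let $H$ be admissible, with only on-site and nearest-neighbor terms. Given a function $y$ on $m\ge n\ge1$, extend it to an $S$-even function $\psi$ by $\psi(n,m)=(-1)^{m+n}y(m,n)$. Then $H\psi$ is the $S$-odd function that equals $Hy$ on $m>n$.*

*Proof.* The extension is consistent on the diagonal, where $(-1)^{m+n}=1$. By (2), $H\psi$ is $S$-odd. It therefore vanishes on the diagonal and is determined by its values on $m>n$. Those values involve $\psi$ only on $m\ge n$. ∎

**Lemma 2.** *$T_{H_0}$ has a right inverse $R:X_-\to X_+$ with $\|R\|\le1/g$.*

*Proof.* Consider $H_0^e=h_{\mathbb Z}\otimes1+1\otimes h$ on the half-plane, where $h_{\mathbb Z}$ is the infinite chain. Conjugate by $q^{\lfloor m/2\rfloor}$, Fourier transform over the cells $\{2j,2j+1\}$, and diagonalize the second factor. The fibers are

$$
A=\begin{pmatrix}\varepsilon&-(t_2+t_1\zeta)\\-(t_2+t_1/\zeta)&\varepsilon\end{pmatrix},\qquad|\zeta|=q,\quad\varepsilon\in\operatorname{spec}h .
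$$

For $\varepsilon$ as in (S1),

$$
|\det A|=t_1t_2\,\frac{|\zeta-e^{ip}|\,|\zeta-e^{-ip}|}{q}\ge\frac{t_1t_2(q-1)^2}{q}.
$$

Also $\|A\|\le(t_1+t_2)+(t_2+qt_1)$. The smaller singular value, $|\det A|/\|A\|$, is therefore at least $g_b$. For the isolated value $\varepsilon=0$, present when $\lambda>0$, both singular values are at least $t_2-qt_1$. So $H_0^e$ is invertible in the weighted space, with inverse of norm at most $1/g$.

Given $f\in X_-$, let $f^>$ equal $f$ on $m>n\ge1$ and vanish elsewhere in the half-plane. Put $y=(H_0^e)^{-1}f^>$, and let $Rf$ be the $S$-even extension of $y|_{m\ge n}$. Lemma 1 gives $H_0Rf=f$. The two weights agree on $m\ge n$, so

$$
\|Rf\|_q^2\le2\|q^{\lfloor m/2\rfloor}y\|^2\le2g^{-2}\|q^{\lfloor m/2\rfloor}f^>\|^2=g^{-2}\|f\|_q^2 .\qquad∎
$$

### S2. Proof of Theorem 1

(a) By (2), $V$ maps $X_+$ into $X_-$. Since $\|RV\|\le\|V\|_q/g<1$, we have

$$
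T_H=T_{H_0}(1+RV),\qquad 1+RV\ \text{invertible on }X_+ .\tag{S2}
$$

Thus $T_H$ is onto, with a right inverse of norm at most $(g-\|V\|_q)^{-1}$. Its kernel is $(1+RV)^{-1}\ker T_{H_0}$. The Neumann series for $\Psi=(1+RV)^{-1}\Phi$ gives (5).

It remains to show that every normalizable zero mode $\psi$ is $S$-even. Let $\psi_-=(1-P)\psi$. For each $x\in X_+$ we have $0=\langle\psi,Hx\rangle=\langle\psi_-,T_Hx\rangle$. The range of $T_H$ is $X_-$, which is dense in the $S$-odd part of $\ell^2$. Hence $\psi_-=0$.

(b) After conjugation by $Q$, the added term still has finite range and matrix elements tending to zero. It is therefore compact. The index remains 1, so the kernel is nonzero.

(c) Suppose first that $g=t_2-qt_1$. Lower every $t_2$ bond to $qt_1$. This change is admissible, commutes with $Q$, and has norm $2g$. By Sec. S1, the new lattice has no $q$-localized zero mode.

Suppose instead that $g=g_b$. Take

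$$
V=-v\,\operatorname{sgn}(m-n),\qquad v=\frac{t_1t_2(q-1)^2}{2q(t_1+t_2)} .
$$

Since $qt_1<t_2$, we have $\|V\|_q=v<\tfrac32g_b$. Also

$$
(v+t_1+t_2)^2>t_1^2+t_2^2+t_1t_2(q+q^{-1}).
$$

For every $\varepsilon$ inside the lower band and close enough to $-(t_1+t_2)$, there is thus a $\rho>q$ with

$$
(v-\varepsilon)^2=t_1^2+t_2^2+t_1t_2(\rho+\rho^{-1}).
$$

Choose a nonzero Bloch solution of $h_{\mathbb Z}u=(v-\varepsilon)u$ with $u_{m+2}=u_m/\rho$. Choose the solution of $h\xi=\varepsilon\xi$ with $\xi_1=1$, which is bounded because $\varepsilon$ lies inside a band. By Lemma 1, the $S$-even extension of $u_m\xi_n$ is a zero mode. It is $q$-localized because $\rho>q$. Distinct values of $\rho$ give linearly independent modes, so there are infinitely many. ∎

### S3. Proof of Theorem 2

If $W-\mu$ is admissible, apply (S2) to $V+\epsilon(W-\mu)$. This gives eigenvectors of energy $\epsilon\mu$ that converge to $\Psi$ in $\|\cdot\|_q$. By the Cauchy–Schwarz inequality they converge in $\ell^1$.

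For the converse we use a necessary condition.

**Lemma 3.** *Let $H$ and $W$ be bounded, Hermitian and of finite range. Suppose a zero mode $\Psi$ of $H$ continues under $W$, and put $\mu=\langle\Psi,W\Psi\rangle/\|\Psi\|^2$. Then $\langle\chi,(W-\mu)\Psi\rangle=0$ for every bounded solution of $H\chi=0$.*

*Proof.* Pair $(H+\epsilon W)\Psi_\epsilon=E_\epsilon\Psi_\epsilon$ with $\chi$. All sums converge absolutely, so $\epsilon\langle\chi,W\Psi_\epsilon\rangle=E_\epsilon\langle\chi,\Psi_\epsilon\rangle$. The choice $\chi=\Psi$ gives $E_\epsilon/\epsilon\to\mu$. Dividing by $\epsilon$ and taking the limit proves the claim. ∎

The bounded function $\chi_0(m,n)=(-1)^m\delta_{mn}$ is $S$-even. It solves $H_0\chi_0=0$, since the two contributions cancel at each site adjacent to the diagonal. On the sites $(1,1)$ and $(2,2)$, the values of $\Phi$ are $(1,0)$ and those of $\chi_0$ are $(-1,1)$.

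Let $a$ and $b$ be any finitely supported $S$-even vectors of small $q$-norm. Put $\Psi=\Phi+a$ and $\chi=\chi_0+b$. There are uniformly bounded vectors $f_1,f_2$, supported on those two sites, with

$$
\langle f_1,\Psi\rangle=\langle f_2,\chi\rangle=1,\qquad\langle f_1,\chi\rangle=\langle f_2,\Psi\rangle=0 .
$$

Define

$$
V=-|H_0a\rangle\langle f_1|-|H_0b\rangle\langle f_2|+\mathrm{H.c.}
$$

The vectors $f_i$ are $S$-even, while $H_0a$ and $H_0b$ are $S$-odd. So $V$ is admissible, and its conjugate terms annihilate $S$-even functions. It follows that $(H_0+V)\Psi=(H_0+V)\chi=0$. For small $a$ and $b$ we have $\|V\|_q<g$, so $\Psi$ is the state of Theorem 1.

Lemma 3 now gives $\langle\chi_0+b,(W-\mu)\Psi\rangle=0$, with $\mu$ independent of $b$. Varying $b$ yields $PW\Psi=\mu\Psi$.

Thus $\Phi+sa$ is an eigenvector of $PWP$ for all small $s$. For $a\neq0$ these vectors span a plane, because $\Phi$ has infinite support. An operator with three distinct eigendirections in a plane is scalar on that plane. Hence $PWPa=\mu_0a$, where $\mu_0$ is the eigenvalue of $\Phi$. By density, $PWP=\mu_0P$. ∎

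### S4. Proof of Theorem 3

Write $H(s)=H_0(s)+V(s)$. For $s>0$, use the weight $Q_s$ with parameter $q/s$. The bound (6) and the quantity $t_2-qt_1$ are then independent of $s$, while $g_b$ becomes

$$
\frac{t_1t_2(q-s)^2}{q\,[2t_2+(s+q)t_1]}\ge g_b .
$$

So Theorem 1 applies uniformly for $0<s\le1$.

*Uniqueness.* Let $\psi\in\ell^2$ be a zero mode at some $s>0$. By Sec. S2 it is $S$-even. Since $V\psi$ has finite support, it lies in $X_-$. Then $\psi+RV\psi$ belongs to the $\ell^2$ kernel of $H_0(s)$, which lies in $X_+$. Hence $\psi\in X_+$, and $\psi$ is a multiple of the BIC.

*Smoothness.* Let $\hat T(s)$ be $Q_sH(s)Q_s^{-1}$, viewed as a map between the unweighted $S$-even and $S$-odd spaces. Its $t_2$ terms are constant in $s$. Its $t_1$ terms are multiplied by $q$, $s$ or $s^2/q$, according as the hop raises, preserves or lowers the weight. Thus $\hat T$ is a polynomial in $s$.

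The uniform bound on the right inverse gives $\hat T\hat T^\dagger\ge c>0$. By continuity this also holds at $s=0$. The kernel projection $1-\hat T^\dagger(\hat T\hat T^\dagger)^{-1}\hat T$ is therefore smooth on $[0,1]$ and has rank one. Choose a smooth real unit vector $\hat\psi(s)$ in its range.

The operator $Q_s^{-1}=(s/q)^{\lfloor\max(m,n)/2\rfloor}$ is analytic in norm for $|s|<q$. At $s=0$ it is the projection onto $(1,1)$. So $Q_s^{-1}\hat\psi(s)$ is smooth on $[0,1]$, and we must check that it is nonzero at $s=0$.

At $s=0$, place amplitudes $x_j$ on the sites $(2j+1,1)$ and their mirror images. For such a vector the kernel equation reduces to

$$
t_2(1+\delta_j)\,x_j+qt_1(1+\delta'_j)\,x_{j-1}=0,\qquad j\ge1,
$$

where $\delta_j$ and $\delta_j'$ are bond errors. The solution with $x_0=1$ decays geometrically, since the hypothesis implies $qt_1(1+\delta)<t_2(1-\delta)$. It spans the kernel, so $\hat\psi(0)$ is nonzero at $(1,1)$.

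Normalizing gives a smooth real zero mode $\psi(s)$ with $\psi(0)=|1,1\rangle$ and $\psi'\perp\psi$.

*Evolution.* We follow Ref. [20]. The evolving state obeys $i\Theta'=\tau_0H\Theta$, so $\langle\psi,\Theta\rangle'=\langle\psi',\Theta\rangle$. For $\eta>0$ put $x=(H-i\eta)^{-1}\psi'$. Substitute $\psi'=Hx-i\eta x$ and integrate by parts:

$$
|\langle\psi(1),\Theta(1)\rangle-1|\le\int_0^1\eta\|x\|\,ds+\frac1{\tau_0}\Big(\|x(0)\|+\|x(1)\|+\int_0^1\|x'\|\,ds\Big).
$$

At fixed $\eta$, the second term vanishes as $\tau_0\to\infty$. For $s>0$, uniqueness gives $\psi'\perp\ker H$, so $\eta\|x\|\to0$ as $\eta\to0$ by the spectral theorem. Since $\eta\|x\|\le\|\psi'\|$, dominated convergence finishes the proof. ∎

### S5. Proof of Theorem 4

*The full plane.* Use the cells $\{2j,2j+1\}\times\{2l,2l+1\}$, with weight $q^{\max(j,l)}$ on all of $\mathbb Z^2$. Let $z$ and $w$ also denote the unit shifts in $j$ and $l$. Let $\mathcal S$ and $\mathcal A$ be the weighted spaces of symmetric and antisymmetric scalar functions of $(j,l)$.

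The map $D=z-w$ acts by $(Du)(j,l)=u(j-1,l)-u(j,l-1)$. It is an isomorphism from $\mathcal S$ to $\mathcal A$. Indeed, a function in its kernel is constant along antidiagonals, where the weight is unbounded, so it vanishes. For $f\in\mathcal A$, a preimage is the symmetric extension of

$$
u(j,l)=\sum_{i\ge0}f(j+1+i,\,l-i),\qquad j\ge l .
$$

Its norm is at most $\sum_{i\ge0}q^{-i-1}$ times that of $f$.

The operator $S$ exchanges $j$ and $l$. Within a cell it acts by a matrix with eigenvalues $+,+,+,-$. In that eigenbasis, the $S$-even space is $\mathcal S^3\oplus\mathcal A$ and the $S$-odd space is $\mathcal A^3\oplus\mathcal S$.

The relation $SH^bS=-H^b$ makes the blocks $\mathsf H_{++}$ and $\mathsf H_{--}$ antisymmetric in $(z,w)$, and the other two blocks symmetric. Use $D$ to identify $\mathcal A$ with $\mathcal S$. The full-plane version $T^b$ of (3) then becomes

$$
\mathsf T=\begin{pmatrix}\mathsf H_{++}/(z-w)&\mathsf H_{+-}\\ \mathsf H_{-+}&(z-w)\mathsf H_{--}\end{pmatrix}\quad\text{on }\mathcal S^4 .
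$$

Its entries are symmetric Laurent polynomials, and $\det\mathsf T=\det\mathsf H/(z-w)^2=\Delta$.

By (B), $1/\Delta$ is holomorphic on a connected neighborhood of the set in (B). We can choose this neighborhood invariant under phase rotations and exchange of $z$ and $w$. On it, $1/\Delta$ has a single, absolutely convergent, symmetric Laurent series $\sum c_{jl}z^jw^l$.

Convergence at $\theta=0$ and $\theta=1$ gives $\sum|c_{jl}|q^{\max(j,l)}<\infty$. The shift $z^jw^l$ has norm at most $q^{\max(j,l)}$, so $1/\Delta$ acts boundedly on $\mathcal S$. Cramer's rule now shows that $T^b$ is invertible.

*The quadrant.* Choose smooth real functions $\alpha$ and $\beta$ of the polar angle, symmetric under $M$, with $\alpha^2+\beta^2=1$. Take $\alpha=0$ near the two edges and $\beta=0$ near the diagonal. Extend both by zero outside the quadrant.

Let $B$ multiply a state by $\beta$ and keep its part on $m>n$, regarded as a half-plane state. Let $B_\pm$ multiply a half-plane state by $\beta$, restrict it to $m>n\ge1$, and extend it with $S=\pm1$. Then $B_\pm B=\beta^2$ on $X_\pm$.

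Within one hopping range, $\alpha$ and $\beta$ vary by $O(1/(m+n))$. Consequently the four operators

$$
T_H\alpha-\alpha T^b,\qquad\alpha T_H-T^b\alpha,\qquad T_HB_+-B_-H^e,\qquad BT_H-H^eB
$$

are compact between the corresponding weighted spaces. By (E), we can form

$$
\alpha(T^b)^{-1}\alpha+B_+(H^e)^{-1}B .
$$

It is a two-sided inverse of $T_H$ modulo compact operators, so $T_H$ is Fredholm. Along a path of bounded range, $QHQ^{-1}$ is norm continuous on the fixed space $\ell^2$. The index is therefore constant.

*Embedding.* At real momenta, $\det\mathsf H$ vanishes on $z=w$. By (B), it does not vanish identically. Some continuous band thus takes both zero and nonzero values. Since $S$ makes the spectrum symmetric, the bands cover an interval around zero. Moving approximate bulk eigenvectors deep into the quadrant shows that this interval lies in the essential spectrum of $H$.

*The clean lattice.* For $H_0$ we have $\det\mathsf H=t_1^2t_2^2(z+z^{-1}-w-w^{-1})^2$. Hence $\Delta=t_1^2t_2^2(1-1/zw)^2$, which is nonzero when $|zw|=q$. Condition (E) and the value of the index were obtained in Sec. S1. ∎

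### S6. Proof of Theorem 5

The sites $1,3,\dots,2\nu-3$ are isolated in $h_\nu$. Shifting the remaining odd-numbered sites by $2\nu-2$ identifies the rest of the chain with $h$. This preserves $\Gamma$ and changes the weights by bounded factors. Thus $T_{H_\nu}$ is a direct sum of three parts:

1. The zero map from symmetric to antisymmetric matrices of size $\nu-1$, which has index $\nu-1$.
2. A sum of $\nu-1$ copies of $h$ on the half-line with weight $q^{\lfloor m/2\rfloor}$.
3. The map $T_{H_0}$, which is onto and has index 1.

In part 2, the $t_2$ term maps the odd-numbered sites onto the even-numbered sites. Its kernel is one-dimensional, and it has a right inverse of norm $1/t_2$. The $t_1$ term has weighted norm at most $qt_1<t_2$. As in (S2), the odd-to-even block of $h$ is onto with index 1. The same argument for the adjoint gives index $-1$ for the even-to-odd block.

(a) Part 2 has index zero, so the total index is $\nu$. It is stable under small perturbations.

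(b) The perturbed Hamiltonian maps the sector $\Gamma=M=1$ into the sector $\Gamma=-1$, $M=1$. Between these sectors, each unperturbed part is onto. Part 1 has zero target space, part 2 is the odd-to-even block, and part 3 is a direct summand of $T_{H_0}$. The kernel has dimension

$$
\tfrac12\nu(\nu-1)+(\nu-1)+1=\tfrac12\nu(\nu+1).
$$

The factorization (S2), with a right inverse for this restricted map, continues the whole kernel.

(c) Define

$$
J_1=\sum_{j\ge1}|2j\rangle\langle2j-1|+\mathrm{H.c.},\qquad J_2=\sum_{m\ge1}|m+2\rangle\langle m|+\mathrm{H.c.},
$$

and set $W=J_1\otimes J_2+J_2\otimes J_1$. This operator is real and periodic. It anticommutes with $\Gamma$ and commutes with $M$. In the bulk, $J_1$, $J_2$ and $h_2$ are invariant under $m\mapsto1-m$. So $H_2+\epsilon W$ has $C_{4v}$ and chiral symmetry.

Let $r=t_1/t_2$. The zero modes of $h_2$ are $e=|1\rangle$ and $\phi=\sum_{j\ge0}(-r)^j|2j+3\rangle$. The antisymmetric corner state is $\Psi=e\otimes\phi-\phi\otimes e$.

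Put $\gamma=\operatorname{diag}((-1)^m)$ and $\chi(m,n)=(h_2\gamma)_{mn}$. This bounded function is antisymmetric. It solves $H_2\chi=0$, because $h_2^2\gamma+h_2\gamma h_2=0$. Since $\langle\chi,u\otimes v\rangle=u^{\mathsf T}h_2\gamma v$, we have $\langle\chi,\Psi\rangle=0$.

Now use $J_1e=|2\rangle$ and $J_2e=|3\rangle$, together with $h_2|2\rangle=-t_1|3\rangle-t_2|5\rangle$ and $h_2|3\rangle=-t_1|2\rangle$. They give

$$
\begin{aligned}
\tfrac12\langle\chi,W\Psi\rangle&=t_1(J_2\phi)_3+t_2(J_2\phi)_5-t_1(J_1\phi)_2\\
&=-t_1r+t_2(1+r^2)-0=t_2\ne0 .
\end{aligned}
$$

By Lemma 3, $\Psi$ does not continue under $W$. ∎
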